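\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Kahane's problem in all dimensions]{Kahane's problem for analytic mappings of tori in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{42B05, 42B08, 42B20}

\begin{abstract}
We determine, for all $k$ and $d$, the real-analytic mappings $\Phi:\T^k\to\T^d$ such that $f\circ\Phi$ has uniformly convergent rectangular Fourier sums whenever $f$ has an absolutely convergent Fourier series. For $k=2$ the condition is an inequality between second derivatives. It is strictly weaker than Wright's factorisation hypothesis, which is therefore not necessary. For general $k$ the condition is the vanishing of certain integrals attached to the polynomials obtained by magnifying $\Phi$. We evaluate these for $k=3$, where the answer can depend on the linear part of $\Phi$ and on an exact relation between Taylor coefficients.
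\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Beurling and Helson \cite{BH}, a change of variable on the circle preserves the algebra $A(\T)$ of absolutely convergent Fourier series only if it is affine (see \cite{O} for a recent quantitative form). Kahane \cite{K} proposed asking less of the composed function, namely that its Fourier series converge uniformly. The rigidity then disappears. Alp\'ar \cite{A} showed that every real-analytic mapping of the circle has this weaker property, and Kaufman \cite{Kau} found a simpler proof.

The problem for higher dimensional tori was taken up by Wright \cite{W}. Let $\T=\R/2\pi\Z$, and let $S_Nf$ be the part of the Fourier series of $f\in C(\T^k)$ with frequencies $|l_j|\le N_j$. We write $f\in U_{rect}(\T^k)$ if $S_Nf\to f$ uniformly as $\min_jN_j\to\infty$. The question is which real-analytic $\Phi:\T^k\to\T^d$ satisfy
\[
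f\in A(\T^d)\ \Longrightarrow\ f\circ\Phi\in U_{rect}(\T^k). \tag*{$(\Phi)_{rect}$}
\]
Such a mapping lifts to $\phi(x)+Lx$, where the periodic part $\phi:\T^k\to\R^d$ is real-analytic and the linear part $L$ is an integer matrix. We attach to it the finite dimensional space of phases
\[
\G=\{\,x\mapsto n\cdot(\phi(x)+Lx)\ :\ n\in\R^d\,\}.
\]
Subscripts on phases denote partial derivatives.

Theorem 1.3 of \cite{W} states that for $k=2$ the property $(\Phi)_{rect}$ is equivalent to the \emph{factorisation hypothesis} (FH): for $\psi=\omega\cdot\phi$, both $\psi_{11}$ and $\psi_{22}$ divide $\psi_{12}$ as germs at every point of $\T^2\times{\mathbb S}^{d-1}$. Theorem 9.1 of \cite{W} announces, without proof, a divisibility criterion for $k=3$, again involving $\phi$ alone.

We shall see that these conditions are sufficient but not necessary. The argument for necessity rests on \cite[Lemma 7.1]{W}, according to which the failure of (FH) produces a point where $\psi_{12}\ne0=\psi_{11}\psi_{22}$. However, real zeros do not detect divisibility, and Theorem \ref{examples}(1) below is a counterexample to that lemma. The right condition for $k=2$ is the \emph{Hessian inequality}: for some constant $C$,
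\[
g_{ij}(x)^2\ \le\ C\,|g_{ii}(x)\,g_{jj}(x)|\qquad\text{for all } g\in\G,\ x\in\T^k,\ i\ne j. \tag{H}
\]

\begin{theorem}\label{two}
A real-analytic mapping $\Phi:\T^2\to\T^d$ satisfies $(\Phi)_{rect}$ if and only if {\rm (H)} holds.
\end{theorem}

One would like (H) to be the answer in every dimension. It is always necessary, but it is not sufficient for $k=3$. To describe the remaining obstructions we magnify the phases. Products and exponentials of vectors, such as $\delta s$ and $e^ps$, are taken coordinatewise.

\begin{definition}\label{tangent}
Let $\emptyset\ne J\subset\{1,\dots,k\}$. For $g\in\G$, $x\in\R^k$ and $\delta\in(0,\infty)^J$, put
\[
T_{g,x,\delta}(s)=g(x+\delta s)-g(x)-\nabla g(x)\cdot\delta s,\qquad s\in\R^J\subset\R^k .
\]
A polynomial $P$ on $\R^J$ is a \emph{tangent phase} of $\Phi$ if there is a sequence of triples $(g,x,\delta)$ along which
\[
\delta\to0,\qquad T_{g,x,\delta}\to P\ \text{ locally uniformly},\qquad \delta_j|g_j(x)|\to\infty\ \ (j\in J).
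\]
\end{definition}

The last condition ensures that only one end of each interval $[-N_j,N_j]$ is felt. It is the only place where $L$ enters.

Fix a smooth even function $\zeta\ge0$, supported in $1\le|t|\le2$, with $\int_0^\infty\zeta(t)\,dt/t=1$, and set
\[
I_P(p)=\int_{\R^J}e^{iP(e^ps)}\prod_{j\in J}\zeta(s_j)\frac{ds_j}{s_j},\qquad p\in\R^J .
\]
We say that $P$ is \emph{invariant} under $a\in\R^J\setminus\{0\}$ if $P(e^as)=P(s)$, that is, if all its exponents are orthogonal to $a$. In that case list the variables as $s_1,\dots,s_m$, in any order for which $a_m\ne0$. The \emph{residues} of $P$ are the iterated integrals
\begin{equation}\label{residue}
\int_{C_{m-1}}\!\!\cdots\int_{C_1}I_P(p_1,\dots,p_{m-1},0)\,dp_1\cdots dp_{m-1},
\end{equation}
where $C_j=\R$ if $a_j\ne0$, and $C_j$ is $\R$ or a half-line $[b,\infty)$ if $a_j=0$. A residue \emph{exists} if each of the successive integrals converges absolutely. We can now state the main theorem.

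\begin{theorem}\label{main}
Let $k,d\ge1$ and let $\Phi:\T^k\to\T^d$ be real-analytic. The following are equivalent.
\begin{itemize}
\item[(i)] $(\Phi)_{rect}$ holds.
\item[(ii)] For each tangent phase $P$,
\[
\sup_{0<r_j<R_j}\Bigl|\int_{\{r_j<|s_j|<R_j,\ j\in J\}}e^{iP(s)}\prod_{j\in J}\frac{ds_j}{s_j}\Bigr|<\infty .
\]
\item[(iii)] All residues of all invariant tangent phases exist and vanish.
\end{itemize}
Each of them implies {\rm (H)}.
\end{theorem}

No uniformity in $P$ is required in (ii). If $P$ is even in one of its variables, in particular if it omits one, then $I_P\equiv0$. This leads to a simple sufficient condition.

\begin{corollary}\label{dominant}
If $|g_{ij}|\le C|g_{ii}|$ for all $g\in\G$ and all $i,j$, then $(\Phi)_{rect}$ holds.
\end{corollary}

By compactness, this applies whenever (FH) holds for each pair of variables. So it extends Wright's sufficiency theorem to all $k$, and it shows that the third order conditions in \cite[Theorem 9.1]{W} are superfluous.

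For $k=3$ we can evaluate the residues. The Newton polyhedron of $g$ at $x$ is the convex hull of the sets $\alpha+[0,\infty)^k$ with $|\alpha|\ge2$ and $\partial^\alpha g(x)\ne0$. For a compact face $\Gamma$, put $g_\Gamma(s)=\sum_{\alpha\in\Gamma}\partial^\alpha g(x)s^\alpha/\alpha!$. When $k=3$, call a compact edge \emph{skew} if the plane through it and the origin contains no coordinate axis.

\begin{theorem}\label{three}
A real-analytic mapping $\Phi:\T^3\to\T^d$ satisfies $(\Phi)_{rect}$ if and only if {\rm (H)} and the following two conditions hold.
\begin{itemize}
\item[(a)] If $Q(s_i^{\gamma_i}s_j^{\gamma_j})$ is a tangent phase on $\R^{\{i,j\}}$ and $\gamma_i,\gamma_j$ are odd, then the polynomial $Q$ is even.
\item[(b)] If $g\in\G$, $g_1(x)g_2(x)g_3(x)\ne0$, and $\Gamma$ is a skew edge of the Newton polyhedron of $g$ at $x$ with direction vector $\beta$, then
\begin{equation}\label{edge}
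\int_\R\ \sum_{\sigma\in\{\pm1\}^3}\sigma_1\sigma_2\sigma_3\,\Log\bigl(-i\,g_\Gamma(\sigma e^{t\beta})\bigr)\,dt=0 .
\end{equation}
\end{itemize}
\end{theorem}

Here $\Log$ is the principal branch. The integral converges absolutely once (H) and (a) hold.

\begin{theorem}\label{examples}
{\rm (1)} There is a real trigonometric polynomial $\phi$ on $\T^2$ for which {\rm (FH)} fails, although {\rm (H)} holds and hence $(\Phi)_{rect}$ holds for every linear part.

{\rm (2)} There are real trigonometric polynomials $\phi^{\xi,\eta}$ on $\T^3$, depending polynomially on two small parameters and all satisfying {\rm (H)}, such that $\Phi(x)=\phi^{\xi,\eta}(x)+L\cdot x$ satisfies $(\Phi)_{rect}$ if and only if
\[
L_1L_2L_3=0\qquad\text{or}\qquad \xi+\eta=0 .
\]
\end{theorem}

In particular, no condition on the periodic part alone can characterise $(\Phi)_{rect}$ for $k=3$.

The integrals in (ii) have a long history. In one variable they are bounded in terms of the degree of $P$, by Stein and Wainger \cite{SW}. Their unboundedness for $P=s_1s_2$ underlies C.~Fefferman's divergence theorem \cite{CF}. Criteria in terms of Newton polyhedra and parity are due to Carbery, Wainger and Wright \cite{CWW1,CWW2} and to Kim \cite{Kim}; see also \cite{KS}. It was observed in \cite{CWW2} that with three variables the coefficients matter, and Theorem \ref{examples}(2) brings this phenomenon into Kahane's problem. The main difficulty here is that the Newton polyhedron changes with the base point, while the bounds must be uniform. From \cite{W} we take the reduction to oscillatory integrals, the use of compactness to stabilise derivative bounds, and the device of moving the base point off the zeros of the first derivatives. The quantity $\log(1/|\psi_{11}\psi_{22}|)$, which points to (H), already appears in \cite[Section 7]{W}.

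\subsection*{Outline of the paper}
Section \ref{prelim} treats necessity, and Section \ref{conseq} draws consequences from (H). Section \ref{prelude} contains the main tool, a lemma which turns bounds on individual orbits of a dilation group into uniform bounds. Theorem \ref{main} and Corollary \ref{dominant} are proved in Section \ref{suff}. Theorems \ref{two}, \ref{three} and \ref{examples} are proved in Sections \ref{sec-two}, \ref{sec-three} and \ref{sec-ex}.

\subsection*{Notation}
We write $A\lesssim B$ or $A=O(B)$ for $|A|\le CB$, and $A\sim B$ for two-sided bounds. A \emph{box} is a product of compact intervals, $e_j$ is a coordinate vector, and $\|P\|$ is the largest modulus of a coefficient of $P$.

``Subanalytic'' means globally subanalytic, with $[0,\infty]$ identified with $[0,1]$ by $\tau(t)=t/(1+t)$. This class of sets is stable under Boolean operations, projections and closures. We use three standard facts; see \cite{BM,DM} for the first two and \cite{SS} for the third.
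\begin{itemize}
\item (\L ojasiewicz's inequality.) If $f,h$ are continuous subanalytic functions on a compact subanalytic set and $f=0$ wherever $h=0$, then $|f|\lesssim|h|^\epsilon$ for some $\epsilon>0$.
\item (Curve selection.) If $E\subset\R^n\times(0,1)$ is subanalytic and all its fibres $E_t$ are nonempty, then for small $t$ there is a point $y(t)\in E_t$ whose coordinates are convergent Puiseux series in $t$, with finitely many negative powers.
\item A real-analytic function on $\T^k$ has finitely many critical values.
\end{itemize}

\section{Preliminary reductions and the necessary conditions}\label{prelim}

The property $(\Phi)_{rect}$ is equivalent to
\begin{equation}\label{basic}
\sup_{n\in\Z^d}\ \sup_N\ \bigl\|S_N\,e^{in\cdot(\phi+Lx)}\bigr\|_\infty<\infty .
\end{equation}
Indeed, each exponential is smooth, so \eqref{basic} gives $(\Phi)_{rect}$ by the density of trigonometric polynomials in $A(\T^d)$. Conversely, the sums $S_N$ of a function in $U_{rect}$ are bounded for $\min N_j\ge N_0$, and the other sums are obtained from these by applying Dirichlet kernels of order less than $N_0$. So \eqref{basic} follows from $(\Phi)_{rect}$ by the uniform boundedness principle.

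\subsection{Proof that (i) implies (ii)}
Let $P$ be a tangent phase. Rounding the vectors $n$ in its defining sequence to lattice points changes $T_{g,x,\delta}$ and $\delta_jg_j(x)$ by $o(1)$. We may therefore assume that \eqref{basic} applies to each $e^{ig}$. It remains true if some of the $N_j$ are infinite.

Let $\kappa_j(t)=t^{-1}1_{\{r_j<|t|<R_j\}}$ and $\mu=\nabla g(x)$, and write $\check\kappa(\omega)=\int\kappa(t)e^{it\omega}dt$. Then
\begin{equation}\label{mult}
e^{ig(x)}\int e^{iT_{g,x,\delta}(s)}\prod_{j\in J}\kappa_j(s_j)\,ds
=\sum_{l\in\Z^k}\widehat{e^{ig}}(l)\,e^{il\cdot x}\prod_{j\in J}\check\kappa_j\bigl(\delta_j(l_j-\mu_j)\bigr).
\end{equation}
We examine one factor and drop the index $j$. Take an even Schwartz function $\theta$ with $\theta(0)=1$ and $\check\theta\in C_c^\infty$, and put $\kappa^0(t)=(\theta(t/R)-\theta(t/r))/t$. Then $\|\kappa-\kappa^0\|_1\lesssim1$, so $\kappa-\kappa^0$ contributes convolution with a measure of norm $O(1)$. The function $\check\kappa^0$ has compact support and total variation $O(1)$, since it is odd and its derivative is $iR\check\theta(R\omega)-ir\check\theta(r\omega)$. These constants do not depend on $r$ and $R$.

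As $\delta|\mu|\to\infty$, the multiplier $\nu(l)=\check\kappa^0(\delta(l-\mu))$ is eventually supported where $1/2\le l/\mu\le3/2$. Choose $\vartheta\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,3/2]$. Then
\[
\nu(l)=\vartheta(l/\mu)\,\nu(|l|\operatorname{sgn}\mu).
\]
The first factor is the multiplier of a measure of norm $O(1)$. The second is even, finitely supported and of variation $O(1)$, so it equals $\sum_Nc_N1_{[-N,N]}$ with $\sum|c_N|\lesssim1$. By \eqref{basic}, the expression \eqref{mult} is eventually bounded by a constant independent of the $r_j$ and $R_j$. Passing to the limit proves (ii). \qed

\subsection{Fefferman's phase}

\begin{lemma}\label{Hnec}
If {\rm (H)} fails, then $s_is_j$ is a tangent phase for some $i\ne j$. Hence each of {\rm (ii)} and {\rm (iii)} implies {\rm (H)}.
\end{lemma}

\begin{proof}
For some pair $i\ne j$ and every $\epsilon>0$, there are $g$ and $x$ with $|g_{ii}g_{jj}|<\epsilon^2g_{ij}^2$ at $x$. The analytic functions $g_i,g_j$ are not constant, so after moving $x$ slightly we have $g_i(x)g_j(x)\neq0$. Normalise $g$ so that $g_{ij}(x)=1$, and choose $\rho>0$ with $\rho^2|g_{ii}(x)|<\epsilon$ and $\rho^{-2}|g_{jj}(x)|<\epsilon$. Now use the phase $t^{-2}g$ and $(\delta_i,\delta_j)=(t\rho,t/\rho)$. If $t=t(\epsilon)\to0$ fast enough as $\epsilon\to0$, we obtain the tangent phase $s_is_j$.

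For this phase, the integral in (ii) with $r_i,r_j\to0$ and $R_i=R_j=R\ge1$ tends to
\[
4i\int_0^R\!\!\int_0^R\frac{\sin st}{st}\,ds\,dt=4\pi i\log R+O(1).
\]
Its residue is $2\ {\rm p.v.}\!\int e^{it}dt/t=2\pi i$.
\end{proof}

\section{Consequences of the Hessian inequality (H)}\label{conseq}

We assume (H) throughout this section. For $g\in\G$ and $u=g_j$, it gives
\begin{equation}\label{crit}
u_j(x)=0\ \Longrightarrow\ \nabla u(x)=0 .
\end{equation}
Together with periodicity, this forces finite type in each variable.

\begin{lemma}\label{type}
Either $g_j$ is constant, or it is nonconstant on every line parallel to $e_j$. There is an integer $D\ge2$ such that
\begin{equation}\label{ft}
\|g_{jj}\|_\infty\lesssim\sum_{l=2}^D|\partial_j^lg(x)|\qquad\text{for all }g\in\G,\ x,\ j .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{crit}, the maximum of $u=g_j$ on a circle parallel to $e_j$ is a critical value of $u$ on $\T^k$. It depends continuously on the circle and takes finitely many values, so it is the same for all circles. The same holds for the minimum. Hence $u$ is constant if it is constant on one circle.

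Thus if $g_{jj}\not\equiv0$, then at each $x$ some $\partial_j^lg$ with $l\ge2$ is nonzero. Now \eqref{ft} follows from the compactness of $\T^k$ and of the unit sphere of $\{g_{jj}:g\in\G\}$.
\end{proof}

Let $P_{g,x,\delta}$ be the Taylor polynomial of degree $D$ of $T_{g,x,\delta}$ at $0$.

\begin{lemma}\label{taylor}
For $\delta\in(0,1]^J$ and multi-indices $\alpha$ supported in $J$ with $|\alpha|>D$,
\begin{equation}\label{tail}
\delta^\alpha\|\partial^\alpha g\|_\infty\lesssim_\alpha|\delta|\,\|P_{g,x,\delta}\| .
\end{equation}
Hence $T_{g,x,\delta}-P_{g,x,\delta}=O(|\delta|\,\|P_{g,x,\delta}\|)$ in any fixed $C^l$ norm on any fixed cube.
\end{lemma}

\begin{proof}
Among the indices with $\alpha_j\ge1$, choose $j$ with $\delta_j$ largest. If $g_{jj}\equiv0$, then $\partial^\alpha g\equiv0$ by \eqref{crit}. Since $\G$ is finite dimensional, $\|\partial^\alpha g\|_\infty\lesssim_\alpha\|g_{jj}\|_\infty$. Now use $\delta^\alpha\le\delta_j^{D+1}$ and \eqref{ft}.
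\end{proof}

\begin{corollary}\label{closure}
In Definition \ref{tangent}, the convergence $T_{g,x,\delta}\to P$ is equivalent to $P_{g,x,\delta}\to P$, and it holds with all derivatives. Tangent phases have degree at most $D$ and satisfy
\begin{equation}\label{HP}
P_{ij}^2\le C|P_{ii}P_{jj}| .
\end{equation}
Nonzero multiples, dilates $P(e^ps)$ and limits of tangent phases are tangent phases. So is the polynomial obtained by freezing one variable and removing the affine part.
\end{corollary}

\begin{proof}
By Lemma \ref{taylor}, $\|P_{g,x,\delta}\|\sim\sup_{|s|\le1}|T_{g,x,\delta}|$ for small $\delta$, and the first assertions follow. Multiples and dilates are immediate, and limits are handled by a diagonal argument. To freeze $s_l=t$, replace $x$ by $x+t\delta_le_l$. This changes each $\delta_jg_j(x)$ by $O(1)$.
\end{proof}

We also need van der Corput's lemma in the following form. There is $c_0>0$ such that, if $Q$ is a real polynomial of degree at most $D$ with $Q(0)=0$, and $E$ is real with $\|E\|_{C^{D+1}([-3,3]^J)}\le c_0\|Q\|$, then
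\begin{equation}\label{vdc}
\Bigl|\int e^{i(Q+E)}\prod_{j\in J}\zeta(s_j)\frac{ds_j}{s_j}\Bigr|\lesssim(1+\|Q\|)^{-1/D}.
\end{equation}
Indeed, on each ball of a small fixed radius, some derivative of $(Q+E)/\|Q\|$ of order between $1$ and $D$ is bounded below. One then applies \cite[Chapter VIII, Proposition 5]{S} after a partition of unity.

\section{Prelude to the proof of Theorem \ref{main}}\label{prelude}

Give $[0,\infty]^N$ the metric $\rho(v,v')=\max_i|\tau(v_i)-\tau(v_i')|$. Fix weights $\alpha_i\in{\mathbb Q}^m$, and let $\R^m$ act by $p\cdot v=(e^{\alpha_i\cdot p}v_i)_i$. Let $X\subset[0,\infty]^N$ be closed, invariant and subanalytic, and let $F:X\to{\mathbb C}$ be H\"older continuous.

Denote by $Y$ the set of $v\in X$ which are fixed by some $a$ with $a_m\ne0$. The residues of $v\in Y$ are defined by \eqref{residue}, with $F(p\cdot v)$ in place of $I_P(p)$ and with the given order of the variables.

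\begin{lemma}\label{orbit}
Assume that
\begin{equation}\label{hyp}
\sup_{B'}\Bigl|\int_{B'}F((p',0)\cdot v)\,dp'\Bigr|<\infty\qquad\text{for each }v\in X,
\end{equation}
where $B'$ runs over the boxes in $\R^{m-1}$. Then the following are equivalent, where $B$ runs over the boxes in $\R^m$.
\begin{itemize}
\item[(1)] $\sup_{v\in X}\sup_B|\int_BF(p\cdot v)\,dp|<\infty$.
\item[(2)] $\sup_B|\int_BF(p\cdot v)\,dp|<\infty$ for each $v\in Y$.
\item[(3)] All residues of all $v\in Y$ exist and vanish.
\end{itemize}
\end{lemma}

The idea is to integrate out one variable. This produces a H\"older function on a space of ``broken orbits'', much as in Morse theory, and that space is of the same kind as $X$.

\begin{proof}
We use induction on $m$. When $\alpha_{i1}\ne0$, replace the coordinate $v_i$ by $v_i^{1/\alpha_{i1}}$. This is a semialgebraic, bi-H\"older change of coordinates. We may thus assume that $\alpha_i=(1,\alpha_i')$ for $i$ in a set $\Lambda$, and $\alpha_i=(0,\alpha_i')$ otherwise.

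\smallskip
{\bf Step 1}: \emph{one variable}. If $m=1$, each of (1), (2), (3) implies that $F$ vanishes on the set $Z$ of points fixed by $e_1$. If $m\ge2$, the same follows from \eqref{hyp} with $B'=[0,T]\times[0,\eta]^{m-2}$, on letting $T\to\infty$ and then $\eta\to0$.

The set $Z$ is the zero set of $\sum_{j\in\Lambda}\min(v_j,1/v_j)$. Applying \L ojasiewicz's inequality to the distance from $Z$, we find $\epsilon\in(0,1)$ such that
\[
|F|\lesssim\Theta:=\sum_{j\in\Lambda}\theta_j,\qquad\theta_j(v)=\min(v_j,1/v_j)^\epsilon .
\]
Hence $\int_\R|F(te_1\cdot v)|\,dt\lesssim1$ on $X$. This settles the case $m=1$.

From now on let $m\ge2$. Write $F=\sum_{j\in\Lambda}F^j$, where $F^j=F\theta_j/\Theta$ off $Z$ and $F^j=0$ on $Z$. Then $|F^j|\lesssim\theta_j$. Each $F^j$ is H\"older continuous, because $h=\theta_j/\Theta$ satisfies
\[
\Theta(v')\,|h(v)-h(v')|\le|\Theta(v)-\Theta(v')|+|\theta_j(v)-\theta_j(v')| .
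\]

{\bf Step 2}: \emph{the new space}. For $v\in X$, let $z=\pi(v)$ have the coordinates $z_i=v_i$ $(i\le N)$ and $z_{ij}$ $(i,j\in\Lambda)$, where
\[
z_{ij}=v_i/v_j\ \text{ if }0<v_j<\infty,\qquad z_{ij}=0\ \text{ otherwise}.
\]
Let $X'$ be the closure of $\pi(X)$. Let $\R^{m-1}$ act on $z_i$ with weight $\alpha_i'$ and on $z_{ij}$ with weight $\alpha_i'-\alpha_j'$. Then $q\cdot\pi(v)=\pi((0,q)\cdot v)$, so $X'$ is closed, invariant and subanalytic.

On $X'$ we have $z_{jj}\in\{0,1\}$. Hence the set $\Lambda(z)=\{j:z_{jj}=1\}$ is the same for any two points at distance less than $1/2$. For $j\in\Lambda(z)$, let $u^j(z)$ be the point with coordinates $z_{ij}$ for $i\in\Lambda$ and $z_i$ for $i\notin\Lambda$. If $z=\pi(v)$, then $u^j(z)=(-\log v_j)e_1\cdot v$. By continuity, $u^j(z)\in X$ for every $z\in X'$. Directly from the definitions,
\begin{equation}\label{equiv}
u^j(q\cdot z)=(-\alpha_j'\cdot q,\,q)\cdot u^j(z).
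\end{equation}

Define
\[
G(z)=\sum_{j\in\Lambda(z)}\int_{\log z_j}^\infty F^j\bigl(te_1\cdot u^j(z)\bigr)\,dt .
\]
Then $G(\pi(v))=\int_0^\infty F(te_1\cdot v)\,dt$, and so
\begin{equation}\label{G1}
G\bigl(q\cdot\pi(be_1\cdot v)\bigr)=\int_b^\infty F\bigl((t,q)\cdot v\bigr)\,dt\qquad(b\in\R).
\end{equation}
The function $G$ is H\"older continuous. To see this, let $\rho(z,z')=\eta<1/2$. The integrands defining $G$ are $O(e^{-\epsilon|t|})$. For $z$ and $z'$ they differ by $O((e^{|t|}\eta)^{\epsilon'})$, where $\epsilon'$ is a H\"older exponent of the $F^j$. The change in the lower limit contributes $O(\eta^\epsilon)$.

\smallskip
{\bf Step 3}: \emph{a second formula for $G$}. Call $i,j\in\Lambda(z)$ equivalent if $0<z_{ij}<\infty$. Passing to the limit from $\pi(X)$, we see that this is an equivalence relation, and that equivalent indices satisfy
\[
z_i=z_{ij}z_j,\qquad u^i(z)=(-\log z_{ij})e_1\cdot u^j(z).
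\]
If $i\in\Lambda$ is not in the class of $j$, then the $i$th coordinate of $u^j(z)$ is $0$ or $\infty$, so $F^i$ vanishes on the orbit of $u^j(z)$. Let $\Sigma(z)$ be a set of representatives of the classes. Summing over each class and using \eqref{equiv}, we get
\begin{equation}\label{G2}
G(q\cdot z)=\sum_{j\in\Sigma(z)}\int_{\log z_j}^\infty F\bigl((t,q)\cdot u^j(z)\bigr)\,dt .
\end{equation}

{\bf Step 4}: \emph{the induction}. By \eqref{G2} and bounded convergence, a box integral of $G$ along the orbit of $z$ is a sum of at most $N$ limits of box integrals of $F$ along the orbits of the $u^j(z)$. So \eqref{hyp} holds for $(X',G)$, and (1) for $F$ implies (1) for $G$. The converse implication follows by subtracting \eqref{G1} for two values of $b$.

Suppose that $z$ is fixed by a vector $q$ with nonzero last entry. By \eqref{equiv}, $u^j(z)$ is fixed by $(-\alpha_j'\cdot q,q)$ and so lies in $Y$. Moreover $\alpha_j'\cdot q=0$ if $\log z_j$ is finite. Therefore \eqref{G2} shows that (2) for $F$ implies (2) for $G$, and that (3) for $F$ implies (3) for $G$. By induction, each of (2) and (3) implies (1).

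Clearly (1) implies (2). Finally assume (1), let $v\in Y$ be fixed by $a=(a_1,q)$ with $a_m\ne0$, and consider a residue of $v$. If $C_1=[b,\infty)$, so that $a_1=0$, put $z=\pi(be_1\cdot v)$. If $C_1=\R$, let $z$ be the limit of these points as $b\to-\infty$. In both cases $q$ fixes $z$, because $q\cdot\pi(be_1\cdot v)=\pi((b-a_1)e_1\cdot v)$. By \eqref{G1}, our residue is a residue of $z$ for $G$. It exists and vanishes by induction.
\end{proof}

\section{The proof of Theorem \ref{main} -- sufficiency}\label{suff}

Assume (ii) or (iii). Then (H) holds by Lemma \ref{Hnec}. We shall deduce both (i) and (iii), which completes the proof of the theorem.

Fix a small $\delta_0>0$ and a Lipschitz function $\chi:[0,\infty]\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty]$. For $M\in\R^J$, put
\begin{multline*}
F_J(g,x,M,\delta)=\prod_{j\in J}\chi\Bigl(\frac{\delta_j}{\delta_0}\Bigr)\chi\Bigl(\frac1{|M_j|\delta_j}\Bigr)\\
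\times\int_{\R^J}e^{i[g(x+\delta s)-g(x)-M\cdot\delta s]}\prod_{j\in J}\zeta(s_j)\frac{ds_j}{s_j}.
\end{multline*}

\begin{proposition}\label{key}
Uniformly in $g\in\G$, $x$, $M$ and boxes $B\subset\R^J$,
\begin{equation}\label{keyest}
\Bigl|\int_BF_J(g,x,M,e^p)\,dp\Bigr|\lesssim1 .
\end{equation}
Moreover, the residues of all invariant tangent phases on $\R^J$ exist and vanish.
\end{proposition}

\begin{proof}
We use induction on $m=|J|$, starting from $F_\emptyset=1$. Relabel the variables so that $J=\{1,\dots,m\}$. By periodicity we may take $x\in[0,2\pi]^k$.

\smallskip
{\bf Step 1}: \emph{compactifying the parameters}. For each $\alpha$ supported in $J$ with $|\alpha|=D+1$, choose a basis of the space $\partial^\alpha\G$, and let $c_{\alpha,l}(g)$ be the coordinates of $\partial^\alpha g$ in it. Let $y$ be the vector whose entries are
\[
\delta_j(g_j(x)-M_j),\qquad\text{the coefficients of }P_{g,x,\delta},\qquad\delta^\alpha c_{\alpha,l}(g).
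\]
By Taylor's formula with integral remainder, the phase in $F_J$ is a linear function of $y$ whose coefficients are smooth functions of $(x,\delta,s)$.

Let $v\in[0,\infty]^N$ consist of the coordinates of $x$, the numbers $\delta_j$ and $|M_j|\delta_j$, and the positive and negative parts of the entries of $y$. Let $X$ be the closure of the set of all such $v$. It is subanalytic. It is also invariant under the action induced by $\delta\mapsto e^p\delta$, which has integer weights.

We claim that $F_J$ is a H\"older function of $v$. Because of the cutoffs, it suffices to treat the integral in $F_J$ where all $\delta_j\le3\delta_0$. There it is $O((1+|y|)^{-1/D})$, by Lemma \ref{taylor} and \eqref{vdc}, if $\delta_0$ is small. Let $\rho(v,v')=\eta$ be small. If $|y|,|y'|\ge\eta^{-1/4}$, both integrals are $O(\eta^{1/(4D)})$. Otherwise $|y|,|y'|\lesssim\eta^{-1/4}$ and $|y-y'|\lesssim\eta^{1/2}$, so the two phases differ by $O(\eta^{1/2})$. This proves the claim.

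Thus $F_J$ extends to a H\"older function $F$ on $X$. It vanishes wherever $y$ has an infinite entry, or some $\delta_j=\infty$, or some $|M_j|\delta_j=0$.

\smallskip
{\bf Step 2}: \emph{the hypothesis \eqref{hyp}}. Fix $l\in J$ and $\delta_l$. Then $F_J(g,x,M,\delta)$ is the integral of $F_{J\setminus\{l\}}(g,x+\delta_ls_le_l,M,\delta)$ against a measure in $s_l$ of norm at most $2$, which does not depend on the other $\delta_j$. By induction, the integrals of $F_J$ over boxes in the variables $p_j$, $j\ne l$, are uniformly bounded. By continuity, \eqref{hyp} holds on $X$, whichever variable is listed last.

\smallskip
{\bf Step 3}: \emph{pure points}. Call $v\in X$ \emph{pure in $j$} if its coordinates satisfy
\[
\delta_j=0,\qquad|M_j|\delta_j=\infty,\qquad\delta_j(g_j(x)-M_j)=0 .
\]
Let $X_l$ be the set of points which are pure in $1,\dots,l$. The sets $X=X_0\supset\dots\supset X_m$ are closed, invariant and subanalytic.

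Let $v\in X_m$ have finite $y$. Along a sequence of parameters converging to $v$ we have $\delta\to0$ and $\delta_j|g_j(x)|\to\infty$, and $P_{g,x,\delta}$ converges. By Corollary \ref{closure} the limit $P$ is a tangent phase, and $F(p\cdot v)=I_P(p)$. The remaining entries of $y$ vanish by \eqref{tail}. Hence $a$ fixes $v$ exactly when $P$ is invariant under $a$. Conversely, every tangent phase on $\R^J$ arises in this way, on taking $M_j=g_j(x)$. On all other orbits in $X_m$ we have $F=0$.

Now (iii) is condition (3) of Lemma \ref{orbit} for $X_m$. Also (ii) implies condition (2), because
\[
\int_b^c\zeta(e^{-p}t)\,dp=\int_1^2 1_{\{re^b<|t|<re^c\}}\,\zeta(r)\frac{dr}r
\]
exhibits $\int_BI_P$ as an average of the integrals in (ii). So under either assumption, both (1) and (3) hold on $X_m$, for every order of the variables. This proves the statement about residues.

\smallskip
{\bf Step 4}: \emph{from $X_l$ to $X_{l-1}$}. Suppose that (1) holds on $X_l$. Let $v\in X_{l-1}$ be fixed by some $a$ with $a_l\ne0$. The coordinates which define purity in $l$ have weight $e_l$, so each of them is zero or infinite at $v$. Hence either $v\in X_l$ or $F$ vanishes on the orbit of $v$. So (2) holds on $X_{l-1}$ with $p_l$ listed last, and Lemma \ref{orbit} gives (1) on $X_{l-1}$. After $m$ steps we reach \eqref{keyest}.
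\end{proof}

\subsection{The final step}
Let $D_N$ be the one dimensional Dirichlet kernel, normalised to have integral $1$ over $[-\pi,\pi]$, and let $M=N+\frac12$. The function
\[
W_M(t)=\int_\R\chi(e^p/\delta_0)\,\chi(e^{-p}/M)\,\zeta(e^{-p}t)\,dp
\]
takes values in $[0,1]$, equals $1$ for $2/M\le|t|\le\delta_0$, and vanishes for $|t|\ge4\delta_0$. Therefore
\[
D_N(t)=W_M(t)\,\frac{e^{iMt}-e^{-iMt}}{2\pi i\,t}+E_N(t),\qquad\|E_N\|_{L^1(-\pi,\pi)}\lesssim1 .
\]
Insert this in each variable of $S_Ne^{ig}(x)=\int e^{ig(x+s)}\prod_jD_{N_j}(s_j)\,ds$ and expand. In each term, freeze the variables which carry a factor $E_{N_j}$. Up to a bounded factor, the integral in the remaining set $J$ of variables is of the form \eqref{keyest}, at a shifted base point and with $M_j=\pm(N_j+\frac12)$. This proves \eqref{basic}, and with it Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{dominant}}
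The hypothesis implies (H). Let $P$ be a tangent phase invariant under $a$, and suppose that $P_{ij}\not\equiv0$. Along the defining sequence, $T=T_{g,x,\delta}$ satisfies
\[
|T_{ij}|\le C(\delta_j/\delta_i)|T_{ii}|,\qquad|T_{ij}|\le C(\delta_i/\delta_j)|T_{jj}| .
\]
Hence $\delta_i\sim\delta_j$, and $|P_{ij}|\lesssim|P_{ii}|$. Evaluating at $e^{ta}s$ gives $e^{t(a_i-a_j)}|P_{ij}(s)|\lesssim|P_{ii}(s)|$ for all $t\in\R$, so $a_i=a_j$.

Thus all the variables in a monomial of $P$ have the same $a_j$, and by invariance this value is $0$. So $P$ omits a variable, $I_P\equiv0$, and (iii) holds. \qed

\section{Proof of Theorem \ref{two}}\label{sec-two}

We first locate the invariant tangent phases which involve all the variables. The lemma will also be used in the next section.

\begin{lemma}\label{arc}
Assume {\rm (H)} and let $k\in\{2,3\}$. Let $P$ be a tangent phase on $\R^k$ which depends on every variable and is invariant under a vector $a$ with no zero entry. Then there is $g^0\in\G$ such that each $g\in\G$ differs from a multiple of $g^0$ by an affine function. Moreover, one of the following holds.
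\begin{itemize}
\item[(A)] $b\cdot\nabla P=0$ for some $b\ne0$ supported on a set of indices on which $a_j$ is constant.
\item[(B)] $P$ is a multiple of a dilate of $g_\Gamma$, where $\Gamma$ is a compact face of the Newton polyhedron of some $g\in\G$ at a point where no $g_j$ vanishes.
\end{itemize}
\end{lemma}

\begin{proof}
By invariance, $P$ contains no pure power of a variable. Then \eqref{HP} at the origin shows that $P$ has no terms of degree at most $2$. The graph whose edges are the pairs $i\ne j$ with $P_{ij}\not\equiv0$ has no isolated vertex, and it is connected because $k\le3$.

Also $\nabla^2P$ has rank at least $2$ somewhere. Indeed, take an extreme point $\alpha$ of the convex hull of the exponents. The monomial $s^\alpha$ is a limit of multiples of dilates of $P$. It involves two variables $s_i,s_j$, and the corresponding minor of its Hessian carries the nonzero factor $\alpha_i\alpha_j(1-\alpha_i-\alpha_j)$.

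So for some $g^0$ in the defining sequence, there is a nonempty open set on which $g^0_{ij}\ne0$ for all edges and $\nabla^2g^0$ has rank at least $2$. By (H), no $g^0_{ii}$ vanishes there. Let $g\in\G$, let $x$ lie in this set, and put $\mu=g_{ii}(x)/g^0_{ii}(x)$. Applying (H) to $g-\mu g^0$ gives $g_{ij}(x)=\mu g^0_{ij}(x)$ for all $j$. By connectedness $\mu$ does not depend on $i$, so $\nabla^2g=\mu(x)\nabla^2g^0$. Differentiation gives $\mu_lg^0_{ij}=\mu_ig^0_{lj}$, and the rank condition forces $\nabla\mu=0$. The first assertion follows by analyticity.

Next apply curve selection to the conditions
\[
x\in[0,2\pi]^k,\qquad|\delta|<t,\qquad\|P_{g,x,\delta}-P\|<t,\qquad\delta_j|g_j(x)|>1/t .
\]
We obtain Puiseux series $g(t),x(t),\delta(t)$, where $g(t)-\lambda(t)g^0$ is affine and $x(t)\to x^*$. Let $w_j>0$ and $-\kappa$ be the leading exponents of $\delta_j$ and $\lambda$. The function $\Psi(s,t)=\lambda g^0(x+\delta s)$ satisfies
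\[
t\,\partial_t\Psi=\frac{t\lambda'}\lambda\Psi+\sum_j\Bigl(b_j(t)+\frac{t\delta_j'}{\delta_j}s_j\Bigr)\partial_{s_j}\Psi,\qquad b_j(t)=\frac{tx_j'}{\delta_j}.
\]
Compare the Taylor coefficients in $s$ of order at least $2$. Those of $\Psi$ are Puiseux series converging to the coefficients of $P$, so those of $t\partial_t\Psi$ tend to $0$.

If $|b(t)|\to\infty$, division by $|b(t)|$ gives $b\cdot\nabla P=0$ for a unit vector $b$. Otherwise $b(t)$ has a limit $b$, and
\[
-\kappa P+\sum_j(b_j+w_js_j)P_j=0 .
\]
In both identities there are no terms of order less than $2$ to check. The monomials $s^\alpha$ of $P_j$ have $a\cdot\alpha=-a_j\ne0$, while those of $P$ and $s_jP_j$ have $a\cdot\alpha=0$. Sorting by the value of $a\cdot\alpha$, we obtain (A) unless $b(t)\to0$.

If $b(t)\to0$, then $x_j-x_j^*=O(|tx_j'|)=o(\delta_j)$. We may then replace $x(t)$ by $x^*$ without changing $P$ or the condition $\delta_j|g_j|\to\infty$. This gives (B), with $\Gamma$ the face on which $w\cdot\alpha$ is least.
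\end{proof}

We now prove Theorem \ref{two}. The necessity of (H) is part of Theorem \ref{main}. Assume (H), and let $P$ be a tangent phase invariant under $a$. It suffices to show that $P$ is even in one of its variables.

This is clear if $P$ omits a variable. Otherwise $J=\{1,2\}$ and $a_1a_2<0$, so (A) is impossible. By (B), the exponents of $P$ lie on the line $a\cdot\alpha=0$ and on a line $w\cdot\alpha=\kappa$ with $w_1,w_2>0$. Hence $P=c\,s_1^{\alpha_1}s_2^{\alpha_2}$, and $\alpha_1,\alpha_2\ge2$ by \eqref{HP}.

Suppose that both exponents are odd. Then $P_{11}$ has the sign of $cs_1s_2$ at the points $(\pm1,\pm1)$. Put $u=g^0_1$ and assume, as we may, that $x\to x^*$ in the defining sequence. Far along the sequence, $u$ has a local maximum along one of the two horizontal segments
\[
\{x+\delta s:\ |s_1|<1,\ s_2=\pm1\},
\]
and a local minimum along the other. These extrema are strict by Lemma \ref{type}. By \eqref{crit} they are critical points of $u$, and hence so is $x^*$.

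Choose a square with centre $x^*$ and half-side $\eta$ in which every critical point of $u$ has the value $u(x^*)$, and such that $u(x^*+\eta e_1)\ne u(x^*)$. Changing the sign of $g^0$ if necessary, we have $u(x^*+\eta e_1)>u(x^*)$. Follow $u$ horizontally from the local maximum to the right side of the square. It starts at $u(x^*)$, drops below this value and, far along the sequence, ends above it. So it has an interior minimum below $u(x^*)$. By \eqref{crit} this is a critical point, which contradicts the choice of the square. \qed

\section{Proof of Theorem \ref{three}}\label{sec-three}

We assume (H), and show that (iii) is equivalent to (a) and (b) together.

\smallskip
{\bf Step 1}: \emph{at most two variables}. An invariant tangent phase in at most two variables is even in one of them, unless it is $Q(s_1^{\gamma_1}s_2^{\gamma_2})$ with $\gamma_1,\gamma_2$ odd. In that case its residue is
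\[
\frac2{\gamma_1}\ {\rm p.v.}\!\int_\R e^{iQ(t)}\frac{dt}t .
\]
So (a) implies $I_P\equiv0$ for all these phases.

Conversely, suppose that the residue vanishes for every multiple of $Q\ne0$. The truncated integrals are uniformly bounded by \cite{SW}. Fourier inversion therefore gives $\int\theta(Q(t))\,dt/t=0$ for all $\theta\in C_c^\infty(0,\infty)$. We may assume that $Q$ has positive leading coefficient, and we take $\theta$ supported far out. This shows first that $\deg Q$ is even. It then shows that the two real solutions $t_\pm(y)$ of $Q(t)=y$ satisfy $t_+'/t_+=t_-'/t_-$ for large $y$. So $t_+/t_-$ is constant, and it equals its limit $-1$. Hence $Q$ is even.

From now on we assume (a). Let $P$ be a tangent phase on $\R^3$ which is invariant under $a$.

\smallskip
{\bf Step 2}: \emph{$a$ has a zero entry}. Say $a_3=0$. If also $a_1a_2=0$, then $P$ omits a variable. Otherwise each $P(\cdot,\cdot,s_3)$ has no linear terms, and it is an invariant tangent phase plus a constant, by Corollary \ref{closure}. By Step 1 it is even in $s_1$ or in $s_2$. In both cases $I_P\equiv0$. In particular this holds if $P$ is invariant under two independent vectors.

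\smallskip
{\bf Step 3}: \emph{absolute convergence}. In the remaining case, $a$ has no zero entry and the exponents of $P$ span $a^\perp$. We claim that $I_P$ decays exponentially on $\R^3/\R a$.

Let $\alpha^1,\alpha^2$ be exponents on the two extreme rays of the cone generated by all the exponents. Put $r=\max_i|\alpha^i\cdot p|$, which is a norm on $\R^3/\R a$, and fix a small $\eta>0$. If some $\alpha^i\cdot p\ge\eta r$, the claim follows from \eqref{vdc}. Otherwise we have, say, $\alpha^2\cdot p=-r$ and $\alpha^1\cdot p<\eta r$. Then every exponent off the ray through $\alpha^1$ satisfies $\alpha\cdot p\le-\eta r$. So $I_P(p)=I_{P^1}(p)+O(e^{-\eta r})$, where $P^1$ is the part of $P$ on that ray. Being a limit of dilates of $P$, the polynomial $P^1$ is a tangent phase, and $I_{P^1}\equiv0$ by Step 2. This proves the claim.

Hence all residues of $P$ exist and are nonzero multiples of
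\[
{\mathcal R}(P)=\int_{\R^3/\R a}I_P .
\]
We compute this in the two cases of Lemma \ref{arc}.

\smallskip
{\bf Step 4}: \emph{case} (A). The entries of $a$ are not all equal, and $P$ depends on every variable. So after relabelling, $P(s)=P(s_1-cs_2,0,s_3)$ with $c\ne0$. Put
\[
f(t)=\int e^{iP(t,0,s_3)}\zeta(s_3)\frac{ds_3}{s_3}.
\]
This function is smooth. Since $P$ contains no pure powers, $f(0)=0$, and $f\in L^{D+1}(\R)$ by \eqref{vdc}. Its Hilbert transform ${\mathcal H}f$ is again smooth and in $L^{D+1}$. Integrating $I_P(p_1,p_2,0)$ first in $p_1$ and then in $p_2$ gives $\pm\pi^2{\mathcal H}^2f(0)=\mp\pi^2f(0)=0$. So this case imposes no condition.

\smallskip
{\bf Step 5}: \emph{case} (B). The face $\Gamma$ spans $a^\perp$, so it is a skew edge. Conversely, let $g,x,\Gamma$ be as in (b). Choose $w\in(0,\infty)^3$ such that $w\cdot\alpha$ attains its minimum $1$ on the Newton polyhedron exactly on $\Gamma$. Then all $w_j<1$, because $g_\Gamma$ involves every variable. The triples $(t^{-1}g,x,(t^{w_j})_j)$ with $t\to0$ show that $g_\Gamma$ is a tangent phase.

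Positive multiples of $g_\Gamma$ are dilates of it. Dilation preserves ${\mathcal R}$, and a change of sign conjugates it. It therefore remains to show that for $P=g_\Gamma$ the number ${\mathcal R}(P)$ is a nonzero multiple of the integral in \eqref{edge}.

With $K(y)=\prod_j\zeta(e^{y_j})$, which has integral $1$, we have
\[
I_P(p+rw)=\int_{\R^3}K(y)\sum_\sigma\sigma_1\sigma_2\sigma_3\exp\bigl(ie^rP(\sigma e^{p+y})\bigr)\,dy .
\]
Frullani's integral gives
\[
\int_\R I_P(p+rw)\,dr=\int K(y)\,\Omega(p+y)\,dy,\qquad\Omega(p)=-\sum_\sigma\sigma_1\sigma_2\sigma_3\Log\bigl(-iP(\sigma e^p)\bigr).
\]
The interchange is justified because the partial integrals in $r$ are dominated by the locally integrable function $C+\sum_\sigma\bigl|\log|P(\sigma e^{p+y})|\bigr|$.

The function $\Omega$ is constant in the directions $a$ and $w$, and $a,w,\beta$ is a basis of $\R^3$. The monomial at each end of $\Gamma$ is a tangent phase. It has an even exponent, since otherwise freezing one variable would contradict (a). Hence $\Omega(t\beta)$ decays exponentially as $t\to\pm\infty$. Its singularities are logarithmic, so it is integrable. Integrating over $p=t\beta$ shows that ${\mathcal R}(P)$ is a nonzero multiple of $\int\Omega(t\beta)\,dt$. \qed

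\section{Proof of Theorem \ref{examples}}\label{sec-ex}

Put
\[
f(t)=\sin^{20}(t/2),\qquad h(t)=\Bigl(\frac{9+10\cos t}{19}\Bigr)^2\sin t .
\]
Then $f''(t)=5(9+10\cos t)\sin^{18}(t/2)$ and $h(t)=t+O(t^3)$. Both examples have the form
\[
\phi(x)=\sum_{j=1}^kf(x_j)+\epsilon\,\Pi\bigl(h(x_1),\dots,h(x_k)\bigr),
\]
with $\epsilon>0$ small and fixed. For $k=2$ we take $\Pi=s_1^2s_2^2$. For $k=3$ we take
\[
\Pi(s)=s_1^2s_2^4s_3^6\,q(s_1s_2/s_3),\qquad q(t)=(1+\xi t+t^2)(4+2\eta t+t^2).
\]
The exponents are then among $\alpha^l=(2+l,4+l,6-l)$, $0\le l\le4$. They lie on a segment with direction $\beta=(1,1,-1)$, in the plane orthogonal to $(5,-4,1)$.

\subsection{The Hessian inequality}
Let $\Pi^*$ be $\Pi$ with $\xi=\eta=0$ (for $k=2$, $\Pi^*=\Pi$). It is a positive combination of monomials whose exponents are even and at least $2$, and it dominates each monomial of $\Pi$. So for small $\xi,\eta$,
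\[
s_j^2\Pi_{jj}\ge\Pi^*,\qquad|s_j\Pi_j|+|s_is_j\Pi_{ij}|\lesssim\Pi^*\quad\text{for all }i,j .
\]
Let $A^j(x)\ge0$ be the value of the polynomial $\Pi^*/s_j^2$ at $(h(x_1),\dots,h(x_k))$. We have
\[
\phi_{jj}=f''(x_j)+\epsilon\,h'(x_j)^2\,\Pi_{jj}+\epsilon\,h''(x_j)\,\Pi_j ,
\]
where $\Pi_{jj}\sim A^j$ and $|h''\Pi_j|\lesssim|hh''|A^j$. Hence, for a small fixed $r>0$,
\begin{equation}\label{near}
\phi_{jj}\sim x_j^{18}+\epsilon A^j\qquad\text{if }|x_j|\le r .
\end{equation}
For $r\le|x_j|\le\pi$ we have $h'^2+|hh''|\lesssim(9+10\cos x_j)^2\lesssim|f''|$. So for small $\epsilon$,
\begin{equation}\label{far}
|\phi_{jj}|\sim|f''(x_j)|\qquad\text{if }r\le|x_j|\le\pi .
\end{equation}
In both regions $|\phi_{jj}|\gtrsim\epsilon\,h'(x_j)^2A^j$. For $i\ne j$ we have $\phi_{ij}^2\lesssim\epsilon^2h'(x_i)^2h'(x_j)^2A^iA^j$. This proves (H).

For $k=2$, Theorem \ref{two} now gives $(\Phi)_{rect}$. At the origin,
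\[
\phi_{11}=2\epsilon x_2^2+O(|x|^4),\qquad\phi_{12}=4\epsilon x_1x_2+O(|x|^4),
\]
so $\phi_{11}$ does not divide $\phi_{12}$. This proves (1).

\subsection{The example on $\T^3$}
Let $P$ be a tangent phase whose base points converge to $x^*$, and let $j\in J$. If $x_j^*\ne0$ in $\T$, then $|\phi_{jj}|\sim|f''(x_j)|$ near $x^*$, by \eqref{near} and \eqref{far}. So the polynomial $P_{jj}$ is bounded on each hyperplane $s_j=\text{const}$, and hence it depends on $s_j$ alone. Together with \eqref{HP}, this shows:
\begin{equation}\label{star}
\text{if $P$ involves $s_j$ but contains no pure power of $s_j$, then $x_j^*=0$.}
\end{equation}

We check that (a) holds for all $L$ and all small $\xi,\eta$. Let $P=Q(s_i^{\gamma_i}s_j^{\gamma_j})\ne0$ be a tangent phase. By \eqref{star} we may assume that $x_i,x_j\to0$. The polynomial $P_{ii}$ vanishes on $s_j=0$, and $P_{jj}$ vanishes on $s_i=0$. By \eqref{HP}, neither vanishes identically, and no monomial of $P$ is linear in $s_i$.

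By \eqref{near}, $|\partial_i^2T_{g,x,\delta}|$ is comparable to a sum of four nonnegative terms
\[
c\,(x_i+\delta_is_i)^{\mu}(x_j+\delta_js_j)^{\nu},
\]
where $(\mu,\nu)$ is $(18,0)$ or $(\alpha^l_i-2,\alpha^l_j)$ with $l=0,2,4$, and $c$ varies along the sequence. Along a subsequence each term converges. All the limits vanish on $s_j=0$ and one of them is nonzero, so $x_j/\delta_j\to0$. By symmetry $x_i/\delta_i\to0$. Therefore
\[
s_i^2|P_{ii}|\sim\sum_{l=0,2,4}c_l\,s_i^{\alpha^l_i}s_j^{\alpha^l_j},\qquad c_l\ge0 .
\]
The left side is invariant under the dilations preserving $s_i^{\gamma_i}s_j^{\gamma_j}$, so each nonzero term on the right is invariant too. No two of the pairs $(\alpha^l_i,\alpha^l_j)$ are proportional, so there is only one such term. Thus $P$ is a monomial with even exponents, and (a) holds.

We turn to (b). By \eqref{star} and Step 5 of Section \ref{sec-three}, only the point $x=0$ has to be tested. There $\nabla\phi=0$, so (b) is vacuous if $L_1L_2L_3=0$.

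Suppose that $L_1L_2L_3\ne0$. The vertices of the Newton polyhedron at $0$ are among $\alpha^0$, $\alpha^4$ and the points $20e_j$. The last three cannot lie on a skew edge. The form $(1,1,2)\cdot\alpha$ attains its minimum $18$ exactly on $\Gamma=[\alpha^0,\alpha^4]$. So $\Gamma$ is the only skew edge, and $g_\Gamma$ is a multiple of $\Pi$. Since $\Pi(\sigma e^{t\beta})=q(\sigma_1\sigma_2\sigma_3e^{3t})$, the integral in \eqref{edge} equals
\[
\frac43\int_0^\infty\log\frac{q(y)}{q(-y)}\,\frac{dy}y=\frac{8\pi}3\Bigl(\arcsin\frac\xi2+\arcsin\frac\eta2\Bigr).
\]
The last identity follows by differentiating in $\xi$ and in $\eta$, using $\int_\R(1+\xi y+y^2)^{-1}dy=2\pi/\sqrt{4-\xi^2}$. The integral vanishes exactly when $\xi+\eta=0$, and Theorem \ref{three} gives (2). \qed

\section{Tori of dimension four and higher}

Theorem \ref{main} and Corollary \ref{dominant} hold for every $k$. For $k\ge4$, however, we have not reduced the identities in (iii) to closed formulae such as \eqref{edge}. The reduction in Section \ref{sec-three} used the fact that in two variables the residues can vanish for all multiples of a phase only by parity, and Theorem \ref{examples}(2) shows that this is false in three variables. We have also not considered square sums, for which \cite[Theorem 1.4]{W} gives partial results.

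\end{document}
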